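\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Sharp entanglement bounds for three qutrits\\ and other tripartite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The totally antisymmetric state is shown to be, up to local unitaries,
the unique state of three qutrits with maximal geometric entanglement.
Equivalently, the best rank-one approximation ratio of complex
$3\times3\times3$ tensors is $1/\sqrt6$. This follows from two
inequalities for complex tensors of order three, for which we find all
cases of equality. They give the exact ratio for infinitely many other
formats. For $4\times4\times4$ tensors, a sum of four squares certifies
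a state that is more entangled than the candidate previously found by
numerical optimization.
\end{abstract}

\section{Introduction}

The main purpose of this paper is to establish the following fact. Take
27 complex numbers $T_{abc}$, where $1\le a,b,c\le3$. Then there are unit
vectors $x,y,z\in\C^3$ such that
$$
\Big|\sum_{a,b,c}T_{abc}\,x_ay_bz_c\Big|^2\ \ge\ \frac16\sum_{a,b,c}|T_{abc}|^2 .
$$
Moreover, the inequality can be made strict unless the trilinear form is
a multiple of $\det(x,y,z)$ in suitable orthonormal bases.

The problem behind this statement is to find how far a unit tensor can
be from the tensors of rank one. In quantum information it is the
problem of maximizing the {\bf geometric measure of entanglement}
\cite{wg}. In multilinear algebra it is the problem of computing the
{\bf best rank-one approximation ratio} of a tensor space \cite{qi}. It
is elementary for matrices, but few exact answers are known for complex
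tensors of higher order. For three qubits the constant corresponding to
our $1/6$ is $4/9$ \cite{ckp,cxz}, and this implies the value $2/9$ for
four qubits \cite{dflw,pg}. For the format $k\times m\times n$ with
$k\le m\le n$ there is a trivial lower bound $1/(km)$, which is attained
exactly when $n\ge km$ \cite{lnsu}. Over the real numbers the problem is
different, and the constant for $3\times3\times3$ is $1/7$ \cite{aku}.

The entanglement of a given state can be estimated by convergent
hierarchies \cite{wrgyg}. For the maximum over all states of three
qutrits, as far as we know, there was only a numerical answer. It is due
to Steinberg and G\"uhne \cite{sg}, whose algorithm returned the
determinant. In the format $4\times4\times4$ it returned a state with
constant $1/8$. We prove that the first of these candidates is optimal
and that the second is not.

We regard a tensor as a linear family of matrices and prove two
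inequalities, each valid in every format. In both, equality forces the
matrices of the family to be multiples of partial isometries. Such a
family carries a representation of $\mathfrak{gl}_k$, and this identifies
the extremal tensors. As a result we obtain exact values for infinitely
many formats, for each $k\ge2$. In the format $4\times4\times4$ we show
that the constant lies in $(1/10,\,4/33]$. Its exact value remains open.

\section{The extremal tensors}

For $T\in\C^k\otimes\C^m\otimes\C^n$ write
$T(x,y,z)=\sum T_{abc}x_ay_bz_c$, and put
$$
\|T\|^2=\sum_{a,b,c}|T_{abc}|^2,\qquad
\sigma(T)=\max_{|x|=|y|=|z|=1}|T(x,y,z)|,\qquad
F(k,m,n)=\max_{T\ne0}\frac{\|T\|^2}{\sigma(T)^2}.
$$
No ordering of $k,m,n$ is assumed. For matrices too, $\|\cdot\|$ is the
Frobenius norm.

The {\bf slices} of $T$ are the $n\times m$ matrices $A_1,\dots,A_k$ with
$(A_a)_{cb}=T_{abc}$. Let $A(x)=\sum_a x_aA_a$. Since
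$T(x,y,z)=z^TA(x)y$, the number $\sigma(T)$ is the largest operator norm
of $A(x)$ for $|x|=1$. Two tensors are {\bf equivalent} if their slices
are related by $A_a'=UA_aV$, with $U$ and $V$ unitary and independent of
$a$. The {\bf direct sum} of two tensors with the same $k$ has the block
diagonal slices $A_a\oplus A_a'$. Under this operation $m$, $n$ and
$\|T\|^2$ add, while $\sigma$ is the larger of the two values.

Let $\Lambda^j$ be the $j$-th exterior power of $\C^k$, with the usual
orthonormal basis $e_{i_1}\wedge\dots\wedge e_{i_j}$. For $0\le j\le k-1$
define the tensor $\Phi_{k,j}$ by
$$
A(x):\Lambda^j\to\Lambda^{j+1},\qquad A(x)\,\omega=x\wedge\omega .
$$
The map $A(e_1)$ is a partial isometry of rank $\binom{k-1}{j}$. By
unitary invariance, so is $A(x)$ for every unit vector $x$. Hence, with
$m=\binom kj$ and $n=\binom k{j+1}$,
\begin{equation}\label{eq:phi}
\sigma(\Phi_{k,j})=1,\qquad
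\|\Phi_{k,j}\|^2=k\binom{k-1}{j}=(k-j)\,m=(j+1)\,n .
\end{equation}
If $\Lambda^2\C^3$ is identified with $\C^3$ through the cross product,
then $\Phi_{3,1}(x,y,z)=\det(x,y,z)$.

\begin{theorem}\label{thm:one}
Every nonzero $T\in\C^k\otimes\C^m\otimes\C^n$ satisfies
$$
\|T\|^2\le\frac{(k+1)\,mn}{m+n}\;\sigma(T)^2 .
$$
Equality holds if and only if $T/\sigma(T)$ is equivalent to a direct sum
of copies of $\Phi_{k,j}$, all with the same $j$.
\end{theorem}

\begin{theorem}\label{thm:two}
If $k\ge2$, every nonzero $T\in\C^k\otimes\C^m\otimes\C^n$ satisfies
$$
\|T\|^2\le\frac{k(k-1)\,m+2n}{k+1}\;\sigma(T)^2 .
$$
Equality holds if and only if $T/\sigma(T)$ is equivalent to a direct sum
of copies of $\Phi_{k,0}$ and $\Phi_{k,1}$.
\end{theorem}

\begin{theorem}\label{thm:three}
We have $33/4\le F(4,4,4)<10$.
\end{theorem}

These results can be read in terms of states or in terms of subspaces.

\medskip\noindent
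{\bf (1)} A pure state is a tensor with $\|T\|=1$, and its geometric
measure of entanglement is $1-\sigma(T)^2$. The maximal entanglement is
therefore $1-1/F$, and the best rank-one approximation ratio is
$F^{-1/2}$. Theorem~\ref{thm:one} gives
$$
F(n,n,n)\le\frac{n(n+1)}2,
$$
which is about half of the trivial bound $n^2$. For $k=m=n=3$, the only
direct sum allowed in the equality case is a single copy of $\Phi_{3,1}$.
So {\em the maximal geometric entanglement of three qutrits is $5/6$, and
up to local unitaries it is attained only by the totally antisymmetric
state}. This is the statement in the Introduction. For three four-level
systems, Theorem~\ref{thm:three} shows that the maximum is at least
$29/33$, which exceeds $7/8$, and is less than $9/10$.

\medskip\noindent
{\bf (2)} Let $s_1,\dots,s_n$ be an orthonormal basis of a subspace $S$
of $\C^k\otimes\C^k$, and let $T=\sum_c s_c\otimes e_c$. Then
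$\|T\|^2=n$, and $\sigma(T)$ is the largest overlap between a unit vector
of $S$ and a unit product vector. Take $k\ge2$ and $n=k(k-1)/2$.
Theorem~\ref{thm:one} gives $\sigma(T)^2\ge1/2$, and by (\ref{eq:phi})
equality requires a single copy of $\Phi_{k,1}$. So the antisymmetric
subspace is, up to local unitaries, the unique most entangled subspace of
its dimension.

\section{Reducing to partial isometries}

Both inequalities are homogeneous, so in this section we assume that
$\sigma(T)=1$ and write $f=\|T\|^2$. We prove the inequalities here, and
show that equality in either of them implies
\begin{equation}\label{eq:pi}
A(x)A(x)^*A(x)=A(x)\qquad\mbox{for every unit vector } x\in\C^k .
\end{equation}
Each theorem needs one lemma. The first rests on a fourth moment
computation that is familiar from noncommutative Khintchine inequalities;
see for instance \cite{hm}.

\begin{lemma}\label{lem:moment}
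Let $R=\sum_aA_a^*A_a$, $L=\sum_aA_aA_a^*$ and $Q(x)=A(x)^*A(x)$. Let $\E$
denote the average over the unit sphere of $\C^k$. Then
\begin{equation}\label{eq:id}
(k+1)f-\Big(\frac1m+\frac1n\Big)f^2=
\Big\|R-\frac fmI\Big\|^2+\Big\|L-\frac fnI\Big\|^2
+k(k+1)\,\E\tr\big(Q(x)-Q(x)^2\big).
\end{equation}
\end{lemma}
{\bf Proof.}
The moments of the sphere are
$$
\E\,\bar x_ax_b=\frac{\delta_{ab}}k,\qquad
\E\,\bar x_ax_b\bar x_cx_d=
\frac{\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc}}{k(k+1)} .
$$
The first formula gives $\E\tr Q(x)=f/k$. The second gives
$$
k(k+1)\,\E\tr Q(x)^2=\sum_{a,c}\tr(A_a^*A_aA_c^*A_c)
+\sum_{a,b}\tr(A_a^*A_bA_b^*A_a)=\tr R^2+\tr L^2 .
$$
Since $\tr R=\tr L=f$, the first two terms on the right of (\ref{eq:id})
are $\tr R^2-f^2/m$ and $\tr L^2-f^2/n$. Adding the three terms proves
the identity. $\Diamond$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:one}.}
Since $\sigma(T)=1$, we have $0\le Q(x)\le I$ on the unit sphere. All
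three terms on the right of (\ref{eq:id}) are therefore nonnegative, and
$f\le(k+1)mn/(m+n)$.

If equality holds, all three terms vanish. Then $R$ and $L$ are positive
multiples of the identity. Also, by continuity, $Q(x)^2=Q(x)$ for every
unit vector $x$, and this is equivalent to (\ref{eq:pi}). The equality
case is completed in Section~4.

\medskip
The second lemma is a matrix form of the known fact that a positive map
into the $k\times k$ matrices has completely bounded norm at most $k$
times its norm; compare \cite{ando,paulsen}. We include the short proof.

\begin{lemma}\label{lem:block}
Let $W=(W_{ab})_{a,b=1}^k$ be a Hermitian matrix with $m\times m$ blocks.
Suppose that the $k\times k$ matrix $(y^*W_{ab}\,y)$ is positive
semidefinite for every $y\in\C^m$. Then, for every $m\times m$ matrix $Y$
of operator norm at most $1$,
$$
|\tr(W_{ab}Y)|\le\frac12\,(\tr W_{aa}+\tr W_{bb}).
$$
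\end{lemma}
{\bf Proof.}
The left side is at most the trace norm of $W_{ab}$. By the polar
decomposition, this norm equals $\tr(W_{ab}U)$ for some unitary $U$. Let
$y_1,\dots,y_m$ be an orthonormal basis of eigenvectors of $U$. The
eigenvalues have modulus one, so
$$
\tr(W_{ab}U)\le\sum_p|y_p^*W_{ab}\,y_p|
\le\frac12\sum_p\big(y_p^*W_{aa}\,y_p+y_p^*W_{bb}\,y_p\big)
=\frac12\,(\tr W_{aa}+\tr W_{bb}).\quad\Diamond
$$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:two}.}
Form the $n\times km$ matrix $M=(A_1\ \cdots\ A_k)$ and let $W=I-M^*M$.
Its blocks are $W_{ab}=\delta_{ab}I-A_a^*A_b$, and $\tr W=km-f$.
Lemma~\ref{lem:block} applies to $W$, because
$$
\sum_{a,b}\bar x_ax_b\;y^*W_{ab}\,y=|x|^2|y|^2-|A(x)y|^2\ge0 .
$$
Let $\Pi$ be the orthogonal projection onto the kernel of $M$. Then
$W\Pi=\Pi$ and $\tr\Pi\ge km-n$. The matrix $X=2\Pi-I$ is unitary, so each
of its blocks has operator norm at most $1$. Therefore
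\begin{equation}\label{eq:chain}
2(km-n)-\tr W\ \le\ \tr(WX)=\sum_{a,b}\operatorname{Re}\tr(W_{ab}X_{ba})
\ \le\ \frac12\sum_{a,b}(\tr W_{aa}+\tr W_{bb})=k\tr W .
\end{equation}
Substituting $\tr W=km-f$ gives $(k+1)f\le k(k-1)m+2n$, as required.

Suppose that equality holds. Then the second inequality in
(\ref{eq:chain}) is an equality term by term. The term $a=b=1$ gives
$\tr\big(W_{11}(I-\Pi_{11})\big)=0$. Both factors are positive
semidefinite, so $(I-\Pi_{11})W_{11}=0$. Let $y$ be in the range of
$W_{11}$, and let $v=(y,0,\dots,0)\in\C^{km}$. Then
$$
|(I-\Pi)v|^2=y^*(I-\Pi_{11})\,y=0 .
$$
So $v$ is in the kernel of $M$, which means that $A_1y=0$. We have shown
that $A_1(I-A_1^*A_1)=0$, which is (\ref{eq:pi}) for $x=e_1$. A unitary
change of basis in $\C^k$ preserves $f$ and $\sigma(T)$, and any unit
vector can be taken as the first basis vector. Hence (\ref{eq:pi}) holds
in general. This equality case is also completed in the next section.

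\section{Spaces of partial isometries}

Linear spaces of operators that satisfy (\ref{eq:pi}) appear in the study
of contractive projections. Their description by exterior powers goes
back to Arazy and Friedman \cite{af} and was developed by Neal and Russo
\cite{nr}. Haagerup and Itoh \cite{hi} used the same maps between
exterior powers as extremal examples for the noncommutative Grothendieck
inequality. The next lemma is thus essentially known, and we prove it in
the form that we need.

We use two standard facts about finite-dimensional representations of
$\mathfrak{gl}_k(\C)$, for which see \cite{fh}. First, an irreducible
representation is determined by its highest weight. This weight is a
nonincreasing sequence, and for $\Lambda^j$ it is $(1,\dots,1,0,\dots,0)$
with $j$ ones. Second, $\C^k\otimes\Lambda^j$ is the sum of
$\Lambda^{j+1}$ (absent if $j=k$) and one irreducible representation
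whose highest weight begins with $2$ (absent if $j=0$).

\begin{lemma}\label{lem:structure}
If the slices of $T$ satisfy (\ref{eq:pi}), then $T$ is equivalent to a
direct sum of tensors $\Phi_{k,j}$, possibly with zero rows and zero
columns appended to all slices.
\end{lemma}
{\bf Proof.}
By homogeneity, $A(x)A(x)^*A(x)=|x|^2A(x)$ for all $x\in\C^k$. Comparing
the coefficients of $x_a\bar x_bx_c$ gives
\begin{equation}\label{eq:triple}
A_aA_b^*A_c+A_cA_b^*A_a=\delta_{ab}A_c+\delta_{bc}A_a .
\end{equation}
Regard $A_a$ as an operator on $\C^m\oplus\C^n$ that vanishes on the
second summand. Let $P$ be the projection onto the first summand, and put
$$
N_{ab}=\delta_{ab}P+[A_a,A_b^*]=(\delta_{ab}I-A_b^*A_a)\oplus A_aA_b^* .
$$
Then $N_{ab}^*=N_{ba}$, and $N_{ab}$ commutes with $P$. Equation
(\ref{eq:triple}) and its adjoint say that
\begin{equation}\label{eq:comm}
[N_{ab},A_c]=\delta_{bc}A_a,\qquad [N_{ab},A_d^*]=-\delta_{ad}A_b^* .
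\end{equation}
The Jacobi identity now gives
$$
[N_{ab},N_{cd}]=\delta_{bc}[A_a,A_d^*]-\delta_{ad}[A_c,A_b^*]
=\delta_{bc}N_{ad}-\delta_{ad}N_{cb}.
$$
These are the commutation relations of the matrix units. Thus $\C^m$ and
$\C^n$ are representations of $\mathfrak{gl}_k(\C)$. Since
$N_{ab}^*=N_{ba}$, each is an orthogonal sum of irreducible ones.

Every $A_a$ is a partial isometry, so every $N_{aa}$ is a projection.
Hence all weights have entries in $\{0,1\}$, and every irreducible
summand is an exterior power. By Schur's lemma the identifications can be
chosen isometric. We may therefore write
$$
\C^m=\bigoplus_{j=0}^k\Lambda^j\otimes U_j,\qquad
\C^n=\bigoplus_{j=0}^k\Lambda^j\otimes V_j ,
$$
where the multiplicity spaces $U_j$ and $V_j$ may be zero.

The first relation in (\ref{eq:comm}) says that $x\otimes y\mapsto A(x)y$
is a map of representations from $\C^k\otimes\C^m$ to $\C^n$. By the
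decomposition of $\C^k\otimes\Lambda^j$ and Schur's lemma, $A(x)$
vanishes on $\Lambda^k\otimes U_k$, and for $j<k$ there are linear maps
$B_j:U_j\to V_{j+1}$ with
$$
A(x)(\omega\otimes u)=(x\wedge\omega)\otimes B_ju,\qquad
\omega\in\Lambda^j,\ u\in U_j .
$$
It remains to see that each $B_j$ is unitary. On an exterior power,
$N_{11}$ acts as the projection $D$ onto the span of the basis vectors
that contain $e_1$. On $\Lambda^j\otimes U_j$ the last formula gives
$A_1^*A_1=(I-D)\otimes B_j^*B_j$, while the definition of $N_{11}$ gives
$A_1^*A_1=(I-D)\otimes I$. Since $I-D\ne0$ on $\Lambda^j$ for $j<k$, we
get $B_j^*B_j=I$. In the same way, on $\Lambda^{j+1}\otimes V_{j+1}$ we
have $D\otimes B_jB_j^*=A_1A_1^*=D\otimes I$, so $B_jB_j^*=I$.

Thus $T$ consists of $\dim U_j$ copies of $\Phi_{k,j}$ for each $j<k$,
together with $\dim U_k$ zero columns and $\dim V_0$ zero rows.
$\Diamond$

\medskip\noindent
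{\bf Proof of Theorem \ref{thm:one} (continued).}
If equality holds, Lemma~\ref{lem:structure} applies. Since $R$ and $L$
are positive multiples of the identity, there are no zero columns or
rows. On a copy of $\Phi_{k,j}$ we have $R=(k-j)I$, so only one value of
$j$ occurs. Conversely, for a direct sum of copies of $\Phi_{k,j}$,
formula (\ref{eq:phi}) gives $f/m+f/n=(k-j)+(j+1)=k+1$, which is the
required equality. $\Diamond$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:two} (continued).}
If equality holds, Lemma~\ref{lem:structure} applies again. The
difference $k(k-1)m+2n-(k+1)f$ is additive under direct sums. A zero
column contributes $k(k-1)>0$ to it, and a zero row contributes $2$. By
(\ref{eq:phi}), a copy of $\Phi_{k,j}$ contributes
$$
\Big(\frac{k(k-1)}{k-j}+\frac2{j+1}-(k+1)\Big)\|\Phi_{k,j}\|^2
=\frac{(k+1)\,j\,(j-1)}{(k-j)(j+1)}\,\|\Phi_{k,j}\|^2 .
$$
This is zero for $j=0,1$ and positive for $j\ge2$. Both directions of the
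equality statement follow. $\Diamond$

\medskip
We can now say in which formats the bound of Theorem~\ref{thm:two} is
attained, and how close it is in the formats between them.

\begin{corollary}\label{cor}
Let $k\ge2$ and $(k-1)m/2\le n\le km$. Let $e$ be the remainder of $km-n$
on division by $k(k+1)/2$, and let $B=(k(k-1)m+2n)/(k+1)$. Then
$$
B-\frac{k-1}{k+1}\,e\ \le\ F(k,m,n)\ \le\ B ,
$$
and $F(k,m,n)=B$ if and only if $e=0$.
\end{corollary}
{\bf Proof.}
Write $km-n=\beta\,k(k+1)/2+e$ and put $\alpha=m-k\beta$. The hypothesis
gives $km-n\le(k+1)m/2$, that is, $e\le\alpha(k+1)/2$. Hence $\alpha\ge0$
and $e\le k\alpha$.

The direct sum of $\alpha$ copies of $\Phi_{k,0}$ and $\beta$ copies of
$\Phi_{k,1}$ has slices with $m$ columns and $n+e$ rows. Its squared norm
is $B+2e/(k+1)$, by the equality case of Theorem~\ref{thm:two}. Each of
the $k\alpha$ rows that belong to the copies of $\Phi_{k,0}$ contributes
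$1$ to the squared norm. Deleting $e$ of these rows does not increase
$\sigma$, and gives the lower bound.

The upper bound is Theorem~\ref{thm:two}. If it is attained, it is
attained by a direct sum of copies of $\Phi_{k,0}$ and $\Phi_{k,1}$. These
contribute $0$ and $k(k+1)/2$ respectively to $km-n$, so $e=0$.
$\Diamond$

\medskip\noindent
{\bf Special cases.} Assume $m\le n$. Recall that $F(k,m,n)=km$ when
$n\ge km$.

\smallskip\noindent
{\bf (I)} If $n\le2m$, then $F(2,m,n)=2(m+n)/3$ exactly when $3$ divides
$m+n$. Otherwise $F(2,m,n)$ is smaller than this by at most $2/3$.

\smallskip\noindent
{\bf (II)} If $n\le3m$, then $F(3,m,n)=(3m+n)/2$ exactly when $6$ divides
$3m-n$. Otherwise $F(3,m,n)$ is smaller than this by at most $5/2$.

\smallskip\noindent
{\bf (III)} If $k$ is odd, Theorem~\ref{thm:one} shows that
$F(k,n,n)=(k+1)n/2$ exactly when $\binom{k}{(k-1)/2}$ divides $n$.

\medskip
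By (I) and (II), $F$ is determined up to a bounded additive error
whenever one of the three systems is a qubit or a qutrit.
Table~\ref{tab} lists some exact values.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c}
Format & $F$ & Extremal tensor\\ \hline
$2\times3\times3$ & $4$ & $\Phi_{2,0}\oplus\Phi_{2,1}$\\
$2\times4\times5$ & $6$ & $\Phi_{2,0}\oplus\Phi_{2,0}\oplus\Phi_{2,1}$\\
$3\times3\times3$ & $6$ & $\Phi_{3,1}$\\
$3\times4\times6$ & $9$ & $\Phi_{3,0}\oplus\Phi_{3,1}$\\
$4\times4\times6$ & $12$ & $\Phi_{4,1}$\\
$5\times10\times10$ & $30$ & $\Phi_{5,2}$
\end{tabular}
\end{center}
\caption{Exact values of $F$. In each case the extremal tensor is unique
up to scaling and equivalence.}
\label{tab}
\end{table}

\section{A sum of squares for the format $4\times4\times4$}

Our example combines the two smaller extremal states. We place the
determinant on the coordinates $1,2,3$, and a multiple of the three-qubit
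W state on the coordinates $1,4$. Each part alone has $\sigma=1$. We show
that this remains true for their sum, although they share a coordinate.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:three}.}
Theorem~\ref{thm:one} gives $F(4,4,4)\le10$. Equality would require
$\binom4j=\binom4{j+1}$ for some $0\le j\le3$, which is impossible.

For the lower bound, let $\gamma=\sqrt3/2$ and define
$$
T(x,y,z)=\det\begin{pmatrix}x_1&y_1&z_1\\x_2&y_2&z_2\\x_3&y_3&z_3\end{pmatrix}
+\gamma\,(x_1y_4z_4+x_4y_1z_4+x_4y_4z_1).
$$
Then $\|T\|^2=6+3\gamma^2=33/4$ and $T(e_1,e_2,e_3)=1$. We must show that
$|T(x,y,z)|\le1$ for all unit vectors $x,y,z\in\C^4$.

The form is unchanged if one matrix of $SU(2)$ is applied to the
coordinates $2,3$ of all three vectors. So we may assume that $x_3=0$.
The determinant is then $x_1(y_2z_3-y_3z_2)+x_2(y_3z_1-y_1z_3)$. Write
$$
|x_1|=t,\qquad |x_2|=s\cos\theta,\qquad |x_4|=s\sin\theta,
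$$
with $s,t\ge0$, $s^2+t^2=1$ and $0\le\theta\le\pi/2$. By the triangle
inequality, $|T(x,y,z)|\le\sum_{b,c}H_{bc}|y_b||z_c|$, where
$$
H=\begin{pmatrix}
0&0&s\cos\theta&\gamma s\sin\theta\\
0&0&t&0\\
s\cos\theta&t&0&0\\
\gamma s\sin\theta&0&0&\gamma t
\end{pmatrix}.
$$
This matrix is symmetric with nonnegative entries, so its operator norm
is its largest eigenvalue. For every real vector $u$ we have
\begin{align*}
|u|^2-u^THu={}&(u_2-t\,u_3)^2+(s\,u_3-u_1\cos\theta)^2\\
&+(u_1\sin\theta-\gamma s\,u_4)^2+\Big(\gamma t-\frac12\Big)^2u_4^2 .
\end{align*}
This is checked by expanding. The value of $\gamma$ matters only for the
coefficient of $u_4^2$, which on the right is
$\gamma^2(s^2+t^2)+\frac14-\gamma t=1-\gamma t$. Hence $H$ has operator
norm at most $1$, and $\sigma(T)=1$. $\Diamond$

\medskip
Identity (\ref{eq:id}) also gives information about states that are not
extremal. Let $\|T\|=1$, and let $\rho_2$ and $\rho_3$ be the reduced
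density matrices of the second and third systems. They have the same
spectra as the matrices $R$ and $L$ of $T$. Applying (\ref{eq:id}) to
$T/\sigma(T)$ and dropping only its last term, we get
$$
\sigma(T)^2\ \ge\ \frac{\tr\rho_2^2+\tr\rho_3^2}{k+1}.
$$
In particular, a state of three qutrits whose entanglement is within
$\varepsilon$ of $5/6$ satisfies
$\|\rho_2-I/3\|^2+\|\rho_3-I/3\|^2\le4\varepsilon$, and the same holds for
the other two pairs of systems.

\end{document}
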